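\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\Lam{\Lambda}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Tilings and spectra that are not almost periodic]{Counterexamples to almost periodicity for tilings by a function and for spectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Greenfeld--Tao counterexample to the periodic tiling conjecture rests on a $p$-adic pattern, which is not periodic but is almost periodic. We show that a single translational tiling equation $f*\delta_\Lam=1$ can exclude almost periodicity as well. We construct a smooth non-negative compactly supported function that tiles $\R^{17}$, such that every stationary tiling by it contains a sequence of independent uniform random variables. We also construct a finite union of polytopes that has an orthogonal basis of exponentials, but none whose frequency set has pure point diffraction. Both proofs encode an inequality, tested along an irrational rotation, by linear difference equations for unimodular functions.
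\end{abstract}

\maketitle

\section{Introduction}

Let $f \in L^1(\R^d)$ be non-negative. A discrete multiset $\Lam \subset \R^d$ is a \emph{tiling by $f$} if
\begin{equation}\label{tile}
 f * \delta_\Lam = 1 \quad \text{a.e.}, \qquad \text{where } \delta_\Lam := \sum_{\lambda \in \Lam} \delta_\lambda .
\end{equation}
When $f=\1_\Omega$, this is a translational tiling by the set $\Omega$. When $\Omega$ is bounded of measure one and $f = |\widehat{\1_\Omega}|^2$, it says that the functions $e^{2\pi i \lambda\cdot x}$, $\lambda\in\Lam$, form an orthonormal basis of $L^2(\Omega)$. In that case $\Omega$ is called \emph{spectral}, and $\Lam$ is a \emph{spectrum} of $\Omega$.

Greenfeld and Tao \cite{GT22,GT24} showed that \eqref{tile} can have solutions without having a periodic one, even for an indicator function. Their construction is modelled on the last non-zero digit of an integer in base $p$, and this sequence is a limit of periodic sequences in the mean. It is therefore natural to ask whether the periodic tiling conjecture failed only because crystals have to be replaced by quasicrystals.

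The standard test is diffraction. A \emph{diffraction measure} of $\Lam$ is the Fourier transform of a vague limit of the measures
$$ \frac{1}{|B_j|}\sum_{\lambda,\lambda' \in \Lam \cap B_j}\delta_{\lambda-\lambda'},$$
where the $B_j$ are cubes whose sides tend to infinity. Periodic sets, finite unions of translated lattices and regular model sets have pure point diffraction. In general this property is equivalent to almost periodicity in the mean; see \cite{LSS}.

\begin{question}\label{q}
Suppose that $f$ is compactly supported, or that $f=|\widehat{\1_\Omega}|^2$ for a bounded set $\Omega$. If \eqref{tile} has a solution, must it have one with pure point diffraction?
\end{question}

The following is known about the structure of solutions (see also the survey \cite{G}).

\begin{itemize}
\item In $\R$, a tiling by a compactly supported function is a finite union of periodic sets \cite{LM91,KL96}. This can fail without compact support \cite{KL16}.
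\item In $\R$, every spectrum of a bounded set is periodic \cite{IK}, and indeed rational \cite{FS}.
\item A finite tile of $\Z^2$ tiles periodically \cite{B,GT21}. An axis-parallel polygonal tile of $\R^2$ has a tiling that is a finite union of translated lattices \cite{DGGM}.
\item A convex spectral set is a lattice tile \cite{LM22}, and so has a lattice spectrum.
\item Periodicity fails for sets in high dimension \cite{GT24}, for connected sets \cite{GK}, and in dimension three \cite{O}. The tiling problem for one tile is undecidable \cite{GT25,DL}.
\item With \emph{many} tiles one can enforce substitution systems \cite{M}, and hence continuous spectrum.
\end{itemize}

To our knowledge, no single equation \eqref{tile} was known to exclude almost periodicity. We answer both parts of Question \ref{q} in the negative. By a \emph{stationary tiling} we mean a random solution of \eqref{tile} whose law is translation invariant.

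\begin{theorem}[A tile that forces randomness]\label{main-f}
For every $d \geq 17$ there is a non-negative $f \in C_c^\infty(\R^d)$ which tiles $\R^d$, and for which every stationary tiling $\Lam$ has the following property. Almost surely, each of the cubes
$$ (a,0,\dots,0)+[0,1)^d, \qquad a \in \Z,$$
contains exactly one point of $\Lam$, and the last coordinates of these points are independent and uniformly distributed in $[0,1)$. Moreover, no diffraction measure of any tiling by $f$ is pure point.
\end{theorem}

\begin{theorem}[A spectral set with no almost periodic spectrum]\label{main-s}
For every $d \geq 399$ and $\varepsilon>0$ there is a finite union of polytopes $\Omega \subset \R^d$, with $|\Omega|=1$ and $|\Omega \setminus [0,1]^d|<\varepsilon$, such that $\Omega$ is spectral and no diffraction measure of any spectrum of $\Omega$ is pure point.
\end{theorem}

In particular, none of these tilings or spectra is periodic, a finite union of translated lattices, a regular model set, or Besicovitch almost periodic. Theorem \ref{main-f} also shows that one fixed translation has infinite entropy with respect to \emph{every} invariant measure on the space of tilings, when it is observed through the sequence above. We have not tried to lower the dimensions.

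We stress one limitation. The function in Theorem \ref{main-f} is not an indicator function, and we do not decide Question \ref{q} for $f=\1_\Omega$. Our argument uses vanishing sums of unit complex numbers which stop vanishing when the terms are raised to a power. For tilings by finite sets, the dilation lemma \cite{GT21} rules out such behaviour.

We now outline the proofs. Following \cite{GT24}, we force $\Lam$ to be the graph of a function on a lattice, and we combine many constraints on this function into one equation. Here the function takes values in a torus rather than in a finite group. For Theorem \ref{main-f}, the available constraints are linear difference equations for monomials in unimodular functions (Section \ref{sec:diff}). For Theorem \ref{main-s}, they are orthogonal decompositions of $\ell^2(\Z^4)$ (Section \ref{sec:orth}), and these can express a short list of difference equations (Section \ref{sec:enc}). The latter step uses complex Hadamard matrices, which entered the study of spectral sets in \cite{T,KM}.

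The main new ingredient is a \emph{switch} (Section \ref{sec:switch}). It is a sum of eight unit vectors, of which six are driven by an irrational rotation and two are free. By the triangle inequality, the sum is non-zero whenever the rotation visits a certain open set. Multiplying an equation by this sum imposes the equation at those times. In Section \ref{sec:solve} we use two switches to force the parallel rows of a graph to have infinitely many different slopes, and this destroys almost periodicity.

\subsection{Notation and preliminaries}
We write $e(t)=e^{2\pi i t}$ and $\T=\R/\Z$, and $\tilde\phi(x)=\overline{\phi(-x)}$. The fractional part of $t$ is $\{t\}$, and its distance to $\Z$ is $\|t\|$. Standard basis vectors are denoted $e_j$.

Suppose that $\int f=1$, and that $f$ is either continuous and compactly supported or of the form $|\widehat{\1_\Omega}|^2$ with $\Omega$ bounded. Then $f$ is bounded below on a ball, and its suprema over the unit lattice cubes are summable (in the second case by the Plancherel--P\'olya inequality). Hence the tilings by $f$ have uniformly boundedly many points in each unit cube, have density one, and form a compact set in the vague topology.

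We use the standard second order theory of stationary point sets \cite[Chapter 8]{DVJ}, \cite{BL}. A stationary tiling has an autocorrelation $\gamma$, defined by $\E|\sum_{\lambda}\phi(\lambda)|^2=\int \phi*\tilde\phi\,d\gamma$, and a diffraction $\nu=\hat\gamma$. Both are non-negative, positive definite and translation bounded. Also $\nu\geq\delta_0$, and for bounded, compactly supported Borel functions $\phi$ we have
\begin{align}
 \E\big[\phi*\delta_\Lam(z)\,\overline{\phi*\delta_\Lam(0)}\big]&=\int e(z\cdot \zeta)|\hat\phi(\zeta)|^2\,d\nu(\zeta),\label{cov}\\
 \operatorname{Var}(\phi*\delta_\Lam(0))&=\int|\hat\phi|^2\,d(\nu-\delta_0).\label{var}
\end{align}
Every diffraction measure of an individual tiling $\Lam$ is the diffraction of a stationary tiling, namely a subsequential limit of $\Lam-z$ with $z$ uniform in $B_j$. It therefore suffices to study stationary tilings.

\section{Reduction to a system of difference equations}\label{sec:diff}

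Let $d=4+J$. Our unknowns are functions $U=(U_1,\dots,U_J)$ from $\Z^4$ to the unit circle. The \emph{graph} of $U$ is
$$\Lam_U:=\{(x,t)\in\Z^4\times\R^J : e(t_j)=U_j(x) \text{ for all } j\}.$$
For $\xi\in\Z^J$ put $U^\xi=\prod_j U_j^{\xi_j}$, and for $v\in\Z^4$ put $T_vm(x)=m(x+v)$. A \emph{difference equation} is an equation
$$ P\,U^\xi=0,$$
where $\xi\neq0$ and $P$ is a finite complex linear combination of shifts $T_v$.

We say that $f$ \emph{encodes} a system of equations for $U$ if
\begin{itemize}
\item[(i)] $\Lam_U$ is a tiling by $f$ for every solution $U$; and
\item[(ii)] every stationary tiling by $f$ is almost surely of the form $(x_0,0)+\Lam_U$, where $x_0\in[0,1)^4$ and $U$ is a solution.
\end{itemize}
In (ii), the random solution $U$ is determined by $\Lam$ and is stationary under $\Z^4$. Moreover $U_j(x)=\phi_j*\delta_\Lam(x,0)$, where $\phi_j(x,t)=e(-t_j)\1_{(-1,0]^d}(x,t)$. Thus \eqref{cov} gives the following criterion.

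\begin{lemma}\label{crit}
In the situation of \textup{(ii)}, suppose that for some $j$ and some $v\in\Z^4$ the sequence $n\mapsto \E[U_j(nv)\overline{U_j(0)}]$ is the Fourier transform of a non-atomic probability measure on $\T$. Then $\nu$ is not pure point.
\end{lemma}

\begin{proof}
That measure is the image of $|\hat\phi_j|^2\nu$ under $\zeta\mapsto (v,0)\cdot\zeta \bmod 1$.
\end{proof}

\begin{proposition}[Encoding by a smooth function]\label{enc-f}
Every finite system of difference equations is encoded by some non-negative $f\in C_c^\infty(\R^{4+J})$ with $\int f=1$.
\end{proposition}

\begin{proof}
Let $\mu_\xi$ be the measure $e(-\xi\cdot t)\1_{[0,1)^J}(t)\,dt$ on $\{0\}\times\R^J$. If $\Lam=\Lam_0+(\{0\}\times\Z^J)$ with $\Lam_0\subset\R^4\times[0,1)^J$, then
$$\mu_\xi*\delta_\Lam=\sum_{(x,t')\in\Lam_0}e(\xi\cdot t')\,\delta_x\otimes e(-\xi\cdot t)\,dt .$$
Let $T_v$ act on measures by convolution with $\delta_{(-v,0)}$. Consider the measures
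$$\delta_0-\delta_{(0,e_j)}\quad(1\leq j\leq J),\qquad (T_{e_i}-1)\mu_0\quad(1\leq i\leq4),\qquad P\mu_\xi,$$
with one of the last type for each equation of the system. Let $\rho_1,\dots,\rho_r$ be their real and imaginary parts. All have compact support and total mass zero.

Let $\Lam$ have density one. The first family annihilates $\delta_\Lam$ exactly when $\Lam$ is $\Z^J$-periodic. The second then annihilates it exactly when the projection of $\Lam_0$ to $\R^4$, with multiplicities, is $\Z^4$-periodic; by density, this means that it is a single coset of $\Z^4$. The third family then expresses the given equations. So $\rho_i*\delta_\Lam=0$ for all $i$ if and only if $\Lam=(x_0,0)+\Lam_U$ for some solution $U$.

Choose a real $\eta\in C_c^\infty$ with $\hat\eta>0$, for instance a Gaussian times the autocorrelation of a bump function. Put $h_i=\eta*\rho_i$. Let $h_0$ be the convolution of a non-negative bump function with $\1_{[-R,R)^d}$. We take $R$ to be an integer so large that $h_0*\tilde h_0>0$ on the support of each $h_i*\tilde h_i$. Define
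$$ f=c\Big(M\,h_0*\tilde h_0+\sum_{i=1}^r h_i*\tilde h_i\Big),$$
with $M$ so large that $f\geq0$, and with $c$ chosen so that $\int f=1$.

Every graph is a tiling by the unit cube, so $h_0*\delta_{\Lam_U}=\int h_0$. This gives (i). For a stationary tiling, \eqref{var} shows that
$$\hat f=c\Big(M|\hat h_0|^2+\hat\eta^2\sum_i|\hat\rho_i|^2\Big)$$
vanishes $(\nu-\delta_0)$-almost everywhere. Hence so does every $\hat\rho_i$. For each test function $\phi$, the variable $\phi*\rho_i*\delta_\Lam(0)$ then has mean and variance zero. So $\rho_i*\delta_\Lam=0$ almost surely, which gives (ii).
\end{proof}

\section{Reduction to a system of orthogonal tiling equations}\label{sec:orth}

For $E\subset\T^4$, let $H_E\subset\ell^2(\Z^4)$ be the space of sequences $x\mapsto\int_E\phi(\theta)e(x\cdot\theta)\,d\theta$ with $\phi\in L^2(E)$. An \emph{orthogonal tiling equation} is the assertion that
\begin{equation}\label{orth}
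 U^{\xi_1}H_{E_1}\oplus\dots\oplus U^{\xi_r}H_{E_r}=\ell^2(\Z^4)
\end{equation}
is an orthogonal decomposition. Here $\xi_1,\dots,\xi_r\in\Z^J$ are distinct, the $E_i$ are finite unions of open polytopes, and $\sum_i|E_i|=1$. If the $U^{\xi_i}$ are characters, then \eqref{orth} says that certain translates of the $E_i$ tile $\T^4$.

\begin{proposition}[Encoding by a spectral set]\label{enc-s}
Let $J\geq2$ and $\varepsilon>0$. Every finite system of orthogonal tiling equations is encoded by $|\widehat{\1_\Omega}|^2$ for some finite union of polytopes $\Omega\subset\R^{4+J}$ with $|\Omega|=1$ and $|\Omega\setminus[0,1]^d|<\varepsilon$.
\end{proposition}

We stack the equations in separate layers, as in \cite{KM,GT24}, and add keys which play the role of the dents in the cube of \cite{GT24}.

\begin{proof}
\emph{Step 1: the set.} Index the equations by $\ell$, and write $\xi_{\ell,i}$, $E_{\ell,i}$ for their data. Choose open boxes whose closures are disjoint and lie in $(0,1)^J$, of total volume less than $\min(\varepsilon,1/2)$, as follows. There are cubes $B_*$ and $B_\ell$ of a common side $\eta$. For $1\leq j\leq J$ there is a box $K_j$, of side $\eta/2$ in direction $j$ and $\eta/4$ in the other directions. Let $D$ be $(0,1)^J$ minus the closures of all these boxes.

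Let $Q=(0,1)^4$. Up to null sets, write each $E_{\ell,i}$ as a disjoint union of finitely many open convex polytopes $\Pi\subset Q$. Choose open boxes $L_1,\dots,L_4$ whose closures are disjoint and lie in $Q$, where $L_i$ has side $\eta'/2$ in direction $i$ and $\eta'/4$ in the others. Let $C$ be $Q$ minus their closures. We take $\eta'$ so small that each $L_i$ has smaller volume than $C$ and than every $\Pi$. Let $\Omega$ be the union of the following disjoint, open, connected \emph{pieces}:
\begin{itemize}
\item[(a)] $Q\times D$;
\item[(b)] $Q\times(K_j+e_j)$, for $1\leq j\leq J$;
\item[(c)] $C\times B_*$, and $(L_i+e_i)\times B_*$ for $1\leq i\leq4$;
\item[(d)] $\Pi\times(B_\ell+\xi_{\ell,i})$, for each polytope $\Pi$ of each $E_{\ell,i}$.
\end{itemize}
For $\tau\in(0,1)^J$, define the fibre $F_\tau=\{(\theta,\xi)\in\R^4\times\Z^J:(\theta,\tau+\xi)\in\Omega\}$. It is constant on $D$ and on each box, and has measure one there. Thus $|\Omega|=1$ and $|\Omega\setminus[0,1]^d|<\varepsilon$.

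\emph{Step 2: periodic spectra.} Let $\Lam=\Lam_0+(\{0\}\times\Z^J)$ with $\Lam_0\subset\R^4\times[0,1)^J$. For $\lambda=(x,t)\in\Lam_0$ put $\epsilon_\lambda(\theta,\xi)=e(x\cdot\theta+t\cdot\xi)$. For $g\in L^2(\Omega)$ put $g_\tau(\theta,\xi)=g(\theta,\tau+\xi)$. Parseval's identity in $\tau$ gives
$$\sum_{\lambda\in\Lam}|\hat g(\lambda)|^2=\int_{(0,1)^J}\sum_{\lambda\in\Lam_0}|\langle g_\tau,\epsilon_\lambda\rangle|^2\,d\tau.$$
Unit vectors form an orthonormal basis exactly when they satisfy Parseval's identity. So $\Lam$ is a spectrum of $\Omega$ if and only if $(\epsilon_\lambda)_{\lambda\in\Lam_0}$ is an orthonormal basis of $L^2(F_\tau)$ for each of the finitely many fibres.

Suppose that $\Lam=\Lam_U$. The fibres of types (a), (b), (c) consist of a fundamental domain of $\Z^4$ with a single value of $\xi$, so they impose no condition. Over $B_\ell$, the condition is that
$$(\phi_i)_i\mapsto\Big(x\mapsto\sum_iU^{\xi_{\ell,i}}(x)\int_{E_{\ell,i}}\phi_i(\theta)e(x\cdot\theta)\,d\theta\Big)$$
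be unitary, and this is the $\ell$th equation \eqref{orth}. This proves (i). It also reduces (ii) to showing that a stationary spectrum is almost surely a translated graph.

\emph{Step 3: the keys.} Let $\gamma$ and $\nu$ belong to a stationary spectrum. We use the weak tiling argument of Lev and Matolcsi \cite{LM22}. Orthogonality gives $\widehat{\1_\Omega}\,\gamma=\delta_0$, and so
\begin{equation}\label{weak}
\1_\Omega*\nu=1\quad\text{a.e.}
\end{equation}
Since $\nu\geq\delta_0$, it follows that $\nu(\{0\})=1$. It also follows that $\Omega+(\sigma,\tau)$ is disjoint from $\Omega$ for $\nu$-almost every $(\sigma,\tau)\neq0$. Consider such a translate, and one of its pieces $(X+\sigma)\times(Y+\tau)$.

Suppose that this piece meets the hole $Q\times K_j$. Since it avoids $Q\times D$, the connected open set $Y+\tau$ avoids $D$, and so lies in $K_j$. The shapes of the boxes force $Y=K_j+e_j$ and $\tau=-e_j$.

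Suppose instead that it meets the hole $L_i\times B_*$. In the same way $Y+\tau\subset B_*$. Since the piece avoids $C\times B_*$, we also have $X+\sigma\subset L_i$. This forces $X=L_i+e_i$, $Y=B_*$ and $(\sigma,\tau)=(-e_i,0)$.

For $\xi\in\Z^J$, let $\nu_\xi$ be the restriction of $\nu$ to $\R^4\times\{\xi\}$, viewed as a measure on $\R^4$. Applying \eqref{weak} in the holes, we obtain
\begin{equation}\label{keys}
 \nu_0(\{-e_i\})=1,\qquad \1_Q*\nu_{-e_j}=1\ \text{ a.e.\ on }Q.
\end{equation}
Keeping only the piece (a) in \eqref{weak}, we also obtain $\1_Q*\nu_0\leq1$ almost everywhere.

\emph{Step 4: propagation.} Test the positive definiteness of $\nu$ against $L^2$-normalized bump functions that shrink in all the variables, or only in the last $J$ variables. This shows that $z\mapsto\nu(\{z\})$ is a positive definite function, and that
$$\langle\phi\otimes\xi,\phi'\otimes\xi'\rangle:=\int\phi*\tilde\phi'\,d\nu_{\xi-\xi'}$$
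extends to a positive semidefinite form on sums of symbols $\phi\otimes\xi$, with $\phi$ bounded and compactly supported on $\R^4$.

A positive definite function that takes the same value at $z$ as at $0$ has period $z$. So \eqref{keys} gives $\nu_0\geq\delta_{\Z^4}$, and then $\1_Q*\nu_0\leq1$ gives $\nu_0=\delta_{\Z^4}$. Hence $(\phi-\phi(\cdot-x))\otimes\xi$ has norm zero for each $x\in\Z^4$. By Cauchy--Schwarz, every $\nu_\xi$ is $\Z^4$-periodic.

Therefore $\1_Q*\nu_\xi$ is almost everywhere equal to the constant $c_\xi=\langle\1_Q\otimes\xi,\1_Q\otimes0\rangle$. The function $\xi\mapsto c_\xi$ is positive definite, and $c_0=c_{-e_j}=1$ by \eqref{keys}. So $c_\xi=1$ for all $\xi$.

The part of $\nu$ on $\R^4\times\Z^J$ thus already accounts for all of \eqref{weak} on the set $\R^4\times(D+\Z^J)$. Since $|D|>1/2$, every translate of $Q\times D$ meets this set in positive measure. So $\nu$ is supported on $\R^4\times\Z^J$, and it is $\Z^4$-periodic.

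By \eqref{cov}, the support condition makes $\Lam$ almost surely $\Z^J$-periodic. The periodicity of $\nu$ shows that $\gamma$ is supported on $\Z^4\times\R^J$, so almost surely $\Lam\subset(x_0+\Z^4)\times\R^J$ for some $x_0$. Finally, Step 2 applied to the fibre over $D$ shows that $\Lam_0$ has exactly one point above each point of $x_0+\Z^4$. Thus $\Lam$ is a translated graph.
\end{proof}

\section{Encoding difference equations as orthogonal tiling equations}\label{sec:enc}

From now on we write points of $\Z^4$ as $(a,b,n,k)$, and points of $\T^4$ as $(\theta_a,\theta_b,\theta_n,\theta_k)$. The coordinate shifts are $T_a,T_b,T_n,T_k$, and we put
$$S_b=1+T_b+\dots+T_b^6,\qquad S_k=1+T_k+\dots+T_k^7.$$
For a bounded function $m$ on $\Z^4$, let $\spec(m)\subset\T^4$ be the support of the distribution $\phi\mapsto\sum_xm(x)\hat\phi(x)$. The shift $T_v$ multiplies this distribution by $e(v\cdot\theta)$.

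\begin{lemma}\label{gap}
Let $m$ be bounded.
\begin{itemize}
\item[(i)] If $E,E'$ are open and $mH_{E'}\perp H_E$, then $\spec(m)$ avoids $E-E'$.
\item[(ii)] Let $P$ be a product of factors $T_v-e(c)$ with $c$ real. If the symbol of $P$ vanishes on $\spec(m)$, then $Pm=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the distribution annihilates $\phi*\tilde\phi'$ for all $\phi\in C_c^\infty(E)$ and $\phi'\in C_c^\infty(E')$. Now let $\phi'$ run through an approximate identity at any point of $E'$.

In (ii), the distribution has finite order, so $P^Nm=0$ for some $N$. If $h$ is bounded and $(T_v-e(c))^2h=0$, then $(T_v-e(c))h=0$, since otherwise $h$ would grow linearly along a line. So the repeated factors can be removed one at a time.
\end{proof}

Lemma \ref{gap} extracts difference equations from \eqref{orth}. In the other direction, we must complete the pair $H_E$, $mH_{E'}$ to a full decomposition. Recall that a \emph{complex Hadamard matrix} is a square matrix with unimodular entries and orthogonal rows. We call a vector $y$ of length eight \emph{completable} if some complex Hadamard matrix has first two rows $(1,\dots,1)$ and $y$. The entries of such a vector sum to zero.

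\begin{lemma}[Completion lemma]\label{complete}
Let $m$ be unimodular. In each of the following cases there is an orthogonal decomposition
$$\ell^2(\Z^4)=H_E\oplus mH_{E'}\oplus w_3H_{E_3}\oplus\dots\oplus w_rH_{E_r},$$
where the $w_i$ are unimodular, the sets are finite unions of open polytopes of total measure one, and $E-E'=G$.
\begin{itemize}
\item[(A)] $G=\{v\cdot\theta\in(c,c+L)\}$, where $v\neq0$ and $0<L\leq1$. On each coset of $\Z v$, either $T_vm=e(c)m$ or $T_vm=e(c+L)m$. Here $r=2$ if $L=1$, and $r=3$ otherwise.
\item[(B)] $G=\{\theta_a\neq c,\ \theta_b\neq0\}$. On each $(a,b)$-plane, either $T_am=e(c)m$ or $T_bm=m$. Here $r=4$.
\item[(C)] $G=\{\|\theta_b\|<1/7,\ \|\theta_k\|<1/8\}$. On each $(b,k)$-plane, $m$ has periods $(7,0)$ and $(0,8)$, and equals each seventh root of unity eight times per period. Here $r=56$.
\item[(D)] $G=\{\|\theta_k\|<1/8,\ \theta_n\neq c\}$. On each $(k,n)$-plane, $m=y(k)e(\beta n)$ with $y$ of period $8$, and either $\beta=c$ or $y$ is completable. Here $r=16$.
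\end{itemize}
\end{lemma}

\begin{proof}
All our sets will be defined by conditions on the one or two linear forms that appear in $G$. The spaces then split over the corresponding lines or planes. So we may work in $\ell^2(\Z)$ or $\ell^2(\Z^2)$, and choose the $w_i$ separately on each line or plane. In (B) and (D) we may assume that $c=0$, after multiplying $m$ by a character and translating $E'$. Put $I_0=(0,1/2)$ and $I_1=(1/2,1)$.

(A) Take $E=(0,L/2)$ and $E'=(-c-L/2,-c)$. Then $mH_{E'}$ is either $H_{(-L/2,0)}$ or $H_{(L/2,L)}$. In both cases the remaining frequencies form an arc of length $1-L$. They are supplied by $w_3H_{(0,1-L)}$ for a suitable character $w_3$.

(B) Write $H_{ij}=H_{I_i\times I_j}$ in the coordinates $(\theta_a,\theta_b)$, and take $E=I_0\times I_0$ and $E'=I_1\times I_1$. If $m$ is independent of $a$, then multiplication by $m$ preserves $H_{10}\oplus H_{11}$, so
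$$\ell^2=H_{00}\oplus mH_{11}\oplus H_{01}\oplus mH_{10}.$$
If $m$ is independent of $b$, then similarly $\ell^2=H_{00}\oplus mH_{11}\oplus mH_{01}\oplus H_{10}$.

For the last two cases we use the following fact. If $h_1,\dots,h_N$ are the rows of a complex Hadamard matrix, extended with period $N$, then
\begin{equation}\label{had}
\ell^2(\Z)=\bigoplus_i h_iH_{(0,1/N)}.
\end{equation}
Indeed, the projection onto the $i$th summand has kernel $h_i(x)\overline{h_i(x')}p(x-x')$, where $p(x)=\int_0^{1/N}e(x\theta)\,d\theta$. The sum of these kernels is $N\1_{x\equiv x' \ (\mathrm{mod}\ N)}\,p(x-x')=\1_{x=x'}$. The same proof applies in $\Z^2$.

(C) Take $E=E'=(0,1/7)\times(0,1/8)$. After a permutation of $\Z/7\Z\times\Z/8\Z$, the functions $1$ and $m$ become distinct characters. So they are rows of a complex Hadamard matrix, and the two-dimensional form of \eqref{had} applies.

(D) Let $I=(0,1/8)$, and use the coordinates $(\theta_k,\theta_n)$. Take $E=I\times I_0$ and $E'=I\times I_1$. If $\beta=0$, then \eqref{had} gives
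$$\ell^2=\bigoplus_\chi\chi H_E\oplus\bigoplus_\chi m\chi H_{E'},$$
where $\chi$ runs over the characters of $\Z/8\Z$. Otherwise there are Hadamard rows $h_1=1$, $h_2=y$, $h_3,\dots,h_8$, and $\ell^2=\bigoplus_ih_iH_{I\times\T}$. We have $yH_{I\times\T}=mH_{I\times\T}$, and it remains to split each $H_{I\times\T}$ as $H_E\oplus H_{E'}$.
\end{proof}

\section{Constructing the switches}\label{sec:switch}

Fix an irrational $\alpha\in(0,1)$. We introduce eight unknowns $s_0,\dots,s_5,y_+,y_-$, subject to the following conditions for $0\leq j\leq5$ and both signs:
\begin{gather}
 s_j=s_j(b,k),\quad T_b^7s_j=T_k^8s_j=s_j,\quad T_ks_j^7=s_j^7,\label{s1}\\
 y_\pm=y_\pm(a,k),\quad T_k^8y_\pm=y_\pm,\label{s2}\\
 S_bS_ks_j=0,\label{s3}\\
 (T_a-e(j\alpha))(T_b-1)(s_jy_\pm)=0.\label{s4}
\end{gather}
Here and below, notation such as $s_j=s_j(b,k)$ means that the function depends only on the displayed variables. Such a condition is a set of difference equations $(T_v-1)U^\xi=0$. The two \emph{switches} are the functions $S_ky_\pm$, which depend only on $a$. We let
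$$A_\pm:=\{a\in\Z: S_ky_\pm(a)\neq0\}.$$

\begin{lemma}[The switches must turn on]\label{on}
For every solution of \eqref{s1}--\eqref{s4} and every $q\geq1$, both $A_+$ and $A_-$ contain infinitely many multiples of $q$.
\end{lemma}

\begin{proof}
Suppose that $s_j$ is independent of $b$. Then \eqref{s1} and \eqref{s3} give eight seventh roots of unity with sum zero. This is impossible, since in a vanishing sum all seven roots occur equally often. So there is $k_j\in\{0,\dots,7\}$ such that $s_j(\cdot,k_j)$ is not constant.

The left side of \eqref{s4} factors as $(T_b-1)s_j$ times $(T_a-e(j\alpha))y_\pm$. Hence $y_\pm(a,k_j)=c_{j,\pm}e(ja\alpha)$ with $|c_{j,\pm}|=1$. In particular $k_0,\dots,k_5$ are distinct, and so
$$|S_ky_\pm(a)|\geq\Big|\sum_{j=0}^5c_{j,\pm}e(ja\alpha)\Big|-2.$$
The polynomial $\sum_jc_{j,\pm}e(j\theta)$ has $L^2$ norm $\sqrt6>2$, so its modulus exceeds $2$ on an arc. The points $a\alpha$ with $a\in q\Z$ visit this arc infinitely often.
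\end{proof}

Let $I_+=(0,1/4)$ and $I_-=(1/2,3/4)$.

\begin{lemma}[The switches can turn off]\label{off}
There is a solution of \eqref{s1}--\eqref{s4} in which $y_\pm(a,\cdot)$ is completable whenever $\{a\alpha\}\notin I_\pm$. In particular, $a\in A_\pm$ implies $\{a\alpha\}\in I_\pm$. In this solution $s_j$ satisfies the hypothesis of Lemma \ref{complete}\textup{(C)}, and $s_jy_\pm$ satisfies that of Lemma \ref{complete}\textup{(B)} with $c=j\alpha$.
\end{lemma}

\begin{proof}
For $\varphi\in\R$ we define a unimodular vector $Y_\varphi$ of length eight, with $Y_\varphi(k)=e(k\varphi)$ for $0\leq k\leq5$. If $\|\varphi\|<1/8$, the last two entries are arbitrary. Otherwise, consider
$$\Delta=e(-5\varphi/2)\sum_{k=0}^5e(k\varphi)=\frac{\sin6\pi\varphi}{\sin\pi\varphi}.$$
We have $|\Delta|\leq2$. This is clear if $\|\varphi\|\geq1/6$, and for $1/8\leq\|\varphi\|\leq1/6$ we have $|\Delta|\leq\sin(3\pi/4)/\sin(\pi/8)<2$. Choose a unimodular $\rho$ with $2\re\rho=-\Delta$, and let the last two entries be $e(5\varphi/2)\rho$ and $e(5\varphi/2)\bar\rho$. Then $e(-5\varphi/2)Y_\varphi$ is a permutation of a vector
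$$(p_1,\bar p_1,\dots,p_4,\bar p_4)\qquad\text{with}\qquad \sum_i\re p_i=0.$$

To complete this vector we use Williamson's array \cite{W}. Choose $q_i$ with $q_i^2=p_i$, and put
$$M_i=\begin{pmatrix}\bar q_i&q_i\\ q_i&\bar q_i\end{pmatrix},\qquad
M=\begin{pmatrix}M_1&M_2&M_3&M_4\\-M_2&M_1&-M_4&M_3\\-M_3&M_4&M_1&-M_2\\-M_4&-M_3&M_2&M_1\end{pmatrix}.$$
The product $M_iM_j^*$ has diagonal entries $2\re(q_i\bar q_j)$ and off-diagonal entries $2\re(q_iq_j)$. So $M_iM_j^*=M_jM_i^*$ and $\sum_iM_iM_i^*=8I$, which gives $MM^*=8I$. Dividing each column of $M$ by its top entry turns the second row into $(p_1,\bar p_1,\dots,p_4,\bar p_4)$. Thus $Y_\varphi$ is completable whenever $\|\varphi\|\geq1/8$.

Now let $y_+(a,\cdot)=Y_{a\alpha-1/8}$ and $y_-(a,\cdot)=Y_{a\alpha-5/8}$, extended with period $8$. Let
$$s_j(b,k)=\begin{cases}e(b/7)&\text{if }k\equiv j \pmod 8,\\ e(i/7)&\text{if }k\equiv j+i\pmod 8,\ 1\leq i\leq7.\end{cases}$$
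Then $s_j$ equals each seventh root of unity eight times per period. If $k\equiv j \pmod 8$, then $T_a(s_jy_\pm)=e(j\alpha)s_jy_\pm$. For all other $k$, the function $s_jy_\pm$ is independent of $b$. All the claims follow.
\end{proof}

\section{Solving the two systems}\label{sec:solve}

\subsection{Proof of Theorem \ref{main-f}}
To \eqref{s1}--\eqref{s4} we add five unknowns
$$u=u(a,n),\quad u'=u'(b,n),\quad v_\pm=v_\pm(a,b),\quad r=r(a,b),$$
and the equations
\begin{gather}
(T_a-T_b)(uu')=0,\label{f1}\\
(2T_b-T_nT_b-2T_n+1)(ur)=0,\label{f2}\\
S_k\big(T_b+T_b^{-1}\pm(T_n+T_n^{-1})-3\big)(y_\pm uv_\pm)=0.\label{f3}
\end{gather}
There are $13$ unknowns, so $d=17$. For larger $d$ we add unconstrained unknowns. We list $r$ last, and take $f$ from Proposition \ref{enc-f}.

Let $\mathcal B(z)=(2z-1)/(2-z)$, which is a bijection of the unit circle. Equation \eqref{f2} says that
$$\frac{r(a,b+1)}{r(a,b)}=\mathcal B\Big(\frac{u(a,n+1)}{u(a,n)}\Big)$$
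for all $a,b,n$. So both ratios depend only on $a$, and there are unimodular $z(a)$ with
\begin{equation}\label{rows}
u(a,n)=u(a,0)z(a)^n,\qquad r(a,b)=r(a,0)\mathcal B(z(a))^b.
\end{equation}
By \eqref{f1}, the ratio $u(a+1,n)/u(a,n)$ is independent of $a$. Hence $z(a)=z(0)\omega^a$ for some unimodular $\omega$. Equation \eqref{f3} now says precisely that
\begin{equation}\label{arc}
v_\pm(a,b+1)+v_\pm(a,b-1)=(3\mp2\re z(a))\,v_\pm(a,b)\qquad\text{for }a\in A_\pm.
\end{equation}
The left side has modulus at most $2$. So $\re z(a)\geq1/2$ on $A_+$, and $\re z(a)\leq-1/2$ on $A_-$. If $\omega^q=1$, then $z$ is constant on $q\Z$, contradicting Lemma \ref{on}. Thus \emph{in every solution, $\omega$ is not a root of unity.}

A solution exists. Take the switches of Lemma \ref{off}, and put
$$z(a)=e(a\alpha-1/8),\quad u=z(a)^n,\quad u'=e(\alpha bn),\quad r=\mathcal B(z(a))^b.$$
For $a\in A_\pm$ we have $\pm\re z(a)>1/2$. So \eqref{arc} is solved by $v_\pm(a,b)=\chi^b$, where $\chi$ is unimodular and $2\re\chi=3\mp2\re z(a)$. For the other $a$, take $v_\pm=1$. Hence $f$ tiles.

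Now consider a stationary tiling, and the corresponding stationary random solution. The pairs $(z(0),\omega)$ and $(z(0)\omega,\omega)$ have the same law. Since $\omega$ is not a root of unity, $z(0)$ is uniform on the circle, conditionally on $\omega$. Let $(c_a)_{a\in\Z}$ be a non-zero, finitely supported sequence of integers, and put
$$W=\prod_ar(a,0)^{c_a},\qquad\Theta=\prod_a\mathcal B(z(0)\omega^a)^{c_a}.$$
For fixed $\omega$, view $\Theta$ as a rational function of $z(0)$. The $a$th copy of $\mathcal B$ has its zero at $\omega^{-a}/2$ and its pole at $2\omega^{-a}$, and all these points are distinct. So the function is not constant, and $\Theta\neq1$ almost surely.

By \eqref{rows} and stationarity in $b$, we have $\E W=\E[W\Theta^b]$ for every $b$. Averaging over $1\leq b\leq N$ and letting $N\to\infty$ gives $\E W=0$. All non-trivial Fourier coefficients of the law of $(r(a,0))_{a\in\Z}$ therefore vanish. So these variables are independent and uniform on the circle.

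Since $r(a,0)=e(t)$, where $t$ is the last coordinate of the point of $\Lam$ in $(a,0,\dots,0)+[0,1)^d$, this proves the first assertion. The second follows from Lemma \ref{crit}, where the measure is Lebesgue measure. \qed

\subsection{Proof of Theorem \ref{main-s}}
Equations \eqref{f2} and \eqref{f3} are not of the types covered by Section \ref{sec:enc}, so we need a second system. It uses the identity $\{x\}+\{x'\}-\{x+x'\}\in\{0,1\}$, which also underlies the higher level tiling of $\Z^2$ in \cite{GT21} that is not weakly periodic.

To \eqref{s1}--\eqref{s4} we add seven unknowns $u_0,\dots,u_3,v_1,v_2,v_3$. We require that $u_0$ depend only on $(a,b)$; that $u_1,v_1$ depend only on $(a,n)$; that $u_2,v_2$ depend only on $(b,n)$; and that $u_3,v_3$ depend only on $(a+b,n)$. We also impose
\begin{gather}
(T_nT_b^{-1}-1)(u_0u_1)=0,\label{t1}\\
(T_n-1)(T_n-e(\alpha))\,m=0\quad\text{for }m=u_1u_2\bar u_3\text{ and }m=v_1v_2\bar v_3,\label{t2}\\
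S_k(T_n-e(c_\pm))(y_\pm u_1^4\bar v_1)=0,\quad\text{where }c_+=0,\ c_-=2\alpha.\label{t3}
\end{gather}

\begin{lemma}[Rows have many slopes]\label{slopes}
In every solution of this system, $u_1(a,n)=u_1(a,0)e(\beta(a)n)$ for a function $\beta\colon\Z\to\T$ that takes each value only finitely many times.
\end{lemma}

\begin{proof}
Define $\beta_i,\beta_i'\colon\Z\to\T$ by
$$e(\beta_i)=u_i(\cdot,1)/u_i(\cdot,0),\qquad e(\beta_i')=v_i(\cdot,1)/v_i(\cdot,0).$$
By \eqref{t1}, the ratio $u_1(a,n+1)/u_1(a,n)$ is independent of $n$. So $u_1$ has the stated form, with $\beta=\beta_1$.

A unimodular sequence $\kappa+\kappa'e(\alpha n)$ must have $\kappa\kappa'=0$. Hence \eqref{t2} gives $\beta_1(a)+\beta_2(b)-\beta_3(a+b)\in\{0,\alpha\}$, and likewise for the $\beta'_i$. By \eqref{t3}, we have $4\beta_1-\beta_1'=c_\pm$ on $A_\pm$.

Choose a $\Q$-linear map $\pi\colon\R\to\Q$ with $\pi(1)=0$ and $\pi(\alpha)=1$. It descends to $\T$. Put $\phi_i=\pi\circ\beta_i$ and $\psi_i=\pi\circ\beta'_i$. Then for all $a,a',b$,
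\begin{equation}\label{hyers}
\phi_1(a)-\phi_1(a')-\big(\phi_3(a+b)-\phi_3(a'+b)\big)\in\{-1,0,1\}.
\end{equation}
In particular $\phi_3(b+1)-\phi_3(b)$ is bounded. Let $\ell$ be its average under a translation invariant mean on $\Z$. Averaging \eqref{hyers} in $b$, as in the Hyers--Ulam theorem, and doing the same for the $\psi_i$, we obtain real numbers $\ell,\ell'$ with
\begin{equation}\label{lin}
|\phi_1(a)-\phi_1(a')-\ell(a-a')|\leq1,\qquad|\psi_1(a)-\psi_1(a')-\ell'(a-a')|\leq1.
\end{equation}
It suffices to show that $\ell\neq0$.

Suppose that $\ell=0$. We have $4\phi_1-\psi_1=0$ on $A_+$, and $4\phi_1-\psi_1=2$ on $A_-$. Since $A_+$ is infinite, \eqref{lin} gives $\ell'=0$. By \eqref{hyers}, each increment $\phi_1(a+1)-\phi_1(a)$ is congruent modulo $1$ to the rational number $\phi_3(1)-\phi_3(0)$. Let $q$ be its denominator. By Lemma \ref{on}, there are multiples $a\in A_-$ and $a'\in A_+$ of $q$. Then $\phi_1(a)-\phi_1(a')$ is an integer, whereas
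$$4(\phi_1(a)-\phi_1(a'))=2+\psi_1(a)-\psi_1(a')\in[1,3].$$
This is a contradiction.
\end{proof}

To obtain a solution, take the switches of Lemma \ref{off}. Put $u_0=e(\alpha\{a\alpha\}b)$, and
$$u_i=e(\alpha\{x_i\alpha\}n),\qquad v_i=e(\alpha\{4x_i\alpha\}n),\qquad\text{where }(x_1,x_2,x_3)=(a,b,a+b).$$
On each line in the $n$ direction, the two functions $m$ in \eqref{t2} are characters of frequency $0$ or $\alpha$. Also
$$u_1^4\bar v_1=e\big(\alpha\lfloor4\{a\alpha\}\rfloor n\big),$$
and this has frequency $c_\pm$ when $\{a\alpha\}\in I_\pm$. For the other $a$, the vector $y_\pm(a,\cdot)$ is completable. So all the equations hold.

We now convert the system into orthogonal tiling equations. For each equation, apply Lemma \ref{complete} to the relevant monomial $m$ of this particular solution:
\begin{itemize}
\item for each equation of the form $(T_v-1)m=0$, use (A) with $c=0$ and $L=1$;
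\item for \eqref{t2}, use (A) twice, with the arcs $(0,\alpha)$ and $(\alpha,1)$;
\item for \eqref{s4}, use (B) with $c=j\alpha$;
\item for \eqref{s3}, use (C);
\item for \eqref{t3}, use (D) with $c=c_\pm$.
\end{itemize}
In each resulting decomposition, keep the sets and regard $w_3,\dots,w_r$ as new unknowns. The exponents in each equation are distinct, so we obtain a system of equations \eqref{orth}. By construction it has a solution. It has $15+4\cdot1+12\cdot2+6\cdot54+2\cdot14=395$ unknowns, so $d=399$. For larger $d$ we again add unconstrained unknowns.

Conversely, every solution of the new system solves the old one. Indeed, by Lemma \ref{gap}(i), each $\spec(m)$ avoids the corresponding set $G$. In the first three items this places $\spec(m)$ in the zero set of the required operator, so Lemma \ref{gap}(ii) applies. In the last two items we already know the periodicity conditions. So $\theta_k\in\frac18\Z$ on $\spec(m)$, and in the case of \eqref{s3} also $\theta_b\in\frac17\Z$. Avoiding $G$ then places $\spec(m)$ in the zero set of $S_bS_k$ or of $S_k(T_n-e(c_\pm))$, respectively. Both operators are products of the kind allowed in Lemma \ref{gap}(ii).

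Let $\Omega$ be the set given by Proposition \ref{enc-s}. It is spectral, since the system has a solution. Any stationary spectrum yields a stationary random solution, and hence a stationary process $(\beta(a))_{a\in\Z}$ as in Lemma \ref{slopes}. If the law of $\beta(0)$ had an atom, then by Poincar\'e recurrence $\beta$ would, with positive probability, take this value infinitely often. So the law of $\beta(0)$ is non-atomic. Finally,
$$\E\big[u_1(0,n)\overline{u_1(0,0)}\big]=\E\,e(n\beta(0)),$$
and Lemma \ref{crit} shows that $\nu$ is not pure point. \qed

\begin{thebibliography}{DGGM26}

\bibitem[BL04]{BL} M. Baake, D. Lenz, \emph{Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1867--1893.

\bibitem[B20]{B} S. Bhattacharya, \emph{Periodicity and decidability of tilings of $\Z^2$}, Amer. J. Math. \textbf{142} (2020), 255--266.

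\bibitem[DVJ03]{DVJ} D. J. Daley, D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol. I, 2nd ed., Springer, 2003.

\bibitem[DGGM26]{DGGM} J. de Dios Pont, J. Greb\'ik, R. Greenfeld, J. Madrid, \emph{Translational tilings by axis-parallel polygonal sets}, arXiv:2610.15785.

\bibitem[DL26]{DL} E. D. Demaine, S. Langerman, \emph{Tiling 3D space by (translates of) a single polycube is undecidable}, arXiv:2610.12392.

\bibitem[FS26]{FS} X.-Y. Fu, Z.-J. Song, \emph{Rational spectra for finite Hadamard pairs and bounded spectral sets on the real line}, arXiv:2607.19858.

\bibitem[G25]{G} R. Greenfeld, \emph{Translational tilings: structured or wild?}, arXiv:2509.25576.

\bibitem[GK23]{GK} R. Greenfeld, M. N. Kolountzakis, \emph{Tiling, spectrality and aperiodicity of connected sets}, arXiv:2305.14028.

\bibitem[GT21]{GT21} R. Greenfeld, T. Tao, \emph{The structure of translational tilings in $\Z^d$}, Discrete Analysis (2021):16.

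\bibitem[GT22]{GT22} R. Greenfeld, T. Tao, \emph{A counterexample to the periodic tiling conjecture (announcement)}, arXiv:2209.08451.

\bibitem[GT24]{GT24} R. Greenfeld, T. Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. \textbf{200} (2024), 301--363.

\bibitem[GT25]{GT25} R. Greenfeld, T. Tao, \emph{Undecidability of translational monotilings}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1673.

\bibitem[IK13]{IK} A. Iosevich, M. N. Kolountzakis, \emph{Periodicity of the spectrum in dimension one}, Anal. PDE \textbf{6} (2013), 819--827.

\bibitem[KL96]{KL96} M. N. Kolountzakis, J. C. Lagarias, \emph{Structure of tilings of the line by a function}, Duke Math. J. \textbf{82} (1996), 653--678.

\bibitem[KL16]{KL16} M. N. Kolountzakis, N. Lev, \emph{On non-periodic tilings of the real line by a function}, Int. Math. Res. Not. (2016), 4588--4601.

\bibitem[KM06]{KM} M. N. Kolountzakis, M. Matolcsi, \emph{Tiles with no spectra}, Forum Math. \textbf{18} (2006), 519--528.

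\bibitem[LSS23]{LSS} D. Lenz, T. Spindeler, N. Strungaru, \emph{Pure point diffraction and almost periodicity}, arXiv:2312.12825.

\bibitem[LM91]{LM91} H. Leptin, D. M\"uller, \emph{Uniform partitions of unity on locally compact groups}, Adv. Math. \textbf{90} (1991), 1--14.

\bibitem[LM22]{LM22} N. Lev, M. Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. \textbf{228} (2022), 385--420.

\bibitem[M89]{M} S. Mozes, \emph{Tilings, substitution systems and dynamical systems generated by them}, J. Analyse Math. \textbf{53} (1989), 139--186.

\bibitem[O26]{O} OpenAI, \emph{A translational tile with no fully periodic tiling in dimension three}, preprint (2026), github.com/openai/math.

\bibitem[T04]{T} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. \textbf{11} (2004), 251--258.

\bibitem[W44]{W} J. Williamson, \emph{Hadamard's determinant theorem and the sum of four squares}, Duke Math. J. \textbf{11} (1944), 65--81.

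\end{thebibliography}
\end{document}
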